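\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\textbf{Sums of reciprocals of fractional parts up to a single term}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} Diophantine sum, continued fraction, Ostrowski expansion,\\ Kronecker limit formula, Herglotz function, golden ratio}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11J54, 11J70, 11J71, 11J83}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every irrational $\alpha$, we evaluate $\sum_{n=1}^N \|n\alpha\|^{-1}$ with error $O(N)$ and $\sum_{n=1}^N n^{-1}\|n\alpha\|^{-1}$ with error $O(1)$, where the implied constants are absolute. This sharpens the estimates of Borda to the precision of a single summand. We deduce that the golden ratio minimizes the second sum up to an absolute additive constant, the minimum being $(\log N)^2+\kappa\log N+O(1)$ with $\kappa=3.0329\ldots$. We also find the almost everywhere lower envelope of both sums, and remove a factor $\log\log N$ from the error term for shifted sums.
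\end{abstract}

\section{Introduction}

Let $\alpha=[a_0;a_1,a_2,\ldots]$ be an irrational number with convergents $p_k/q_k$, let $s_K=a_1+\cdots+a_K$, and let $\|x\|$ be the distance between $x$ and $\mathbb{Z}$. We study
\[ R(N)=\sum_{n=1}^N\frac{1}{\|n\alpha\|} \qquad\textrm{and}\qquad S(N)=\sum_{n=1}^N\frac{1}{n\|n\alpha\|}. \]
Given $c>0$, we write $R_c(N)$ for the first sum restricted to the terms with $\|n\alpha\|\ge c/N$.

The order of magnitude of these sums is known from the work of Kruse \cite{KR} and of Beresnevich, Haynes and Velani \cite{BHV}, where their history and applications can also be found. In particular, $S(N)\ge\frac12(\log N)^2$ for every $\alpha$ by \cite{BHV}. Erd\H{o}s \cite{ER} found the leading terms for a.e.\ $\alpha$. For a general $\alpha$ and $q_K\le N<q_{K+1}$, Borda \cite[Theorems 3 and 4]{BO} proved
\begin{align}
R_c(N)&=2N\log N+O_c\big((a_{K+1}^{1/2}+\log(2s_{K+1}))N\big),\label{borda1}\\
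S(N)&=(\log N)^2+\frac{\pi^2}{6}s_K+a_{K+1}\sum_{1\le j\le N/q_K}\frac1{j^2}\notag\\
&\qquad+O\bigg(\sum_{k=1}^{K+1}a_k^{1/2}\log(2a_k)+\log(2s_{K+1})\log(2N)\bigg).\label{borda2}
\end{align}
By a separate argument he obtained the errors $O_\alpha(N)$ and $O_\alpha(\log N)$ for badly approximable $\alpha$. None of these estimates detects a term of order $\log N$ in $S(N)$. For random $\alpha$, Borda, Fr\"uhwirth and Hauke \cite{BFH} later proved a stable limit law at that scale.

We give explicit formulas for $R(N)$ and $R_c(N)$ with error $O(N)$, and for $S(N)$ with error $O(1)$, uniformly in all irrational $\alpha$. These errors are of no larger order than the single summand $n=q_K$, which exceeds $N$ in $R(N)$ and exceeds $1$ in $S(N)$. Their most notable consequence is the following. Let $\chi$ be the quadratic character modulo $5$, let $\gamma$ be Euler's constant, and put
\[ \kappa=2\gamma+2\frac{L'(1,\chi)}{L(1,\chi)}+\log\frac54=3.0329\ldots. \]

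\begin{thm}\label{goldenthm}
There are absolute constants $c_0,C_0>0$ such that for every irrational $\alpha$, every $K\ge0$ and $q_K\le N<q_{K+1}$,
\begin{equation}\label{twosided}
c_0\sum_{k=1}^{K+1}(a_k-1)-C_0\le S(N)-(\log N)^2-\kappa\log N\le\frac{\pi^2}{6}\sum_{k=1}^{K+1}(a_k-1)+C_0.
\end{equation}
Moreover, with an absolute implied constant,
\begin{equation}\label{simple}
S(N)=(\log N)^2+\kappa\log N+\frac{\pi^2}{6}(s_K-K)+a_{K+1}\sum_{1\le j\le N/q_K}\frac1{j^2}+O\bigg(1+\sum_{k=1}^{K+1}(\log a_k)^2\bigg).
\end{equation}
\end{thm}

\noindent Thus $\inf_\alpha S(N)=(\log N)^2+\kappa\log N+O(1)$, and the golden ratio $\varphi=(1+\sqrt5)/2$ attains this infimum up to $O(1)$ for all $N$ at once. The constant $\pi^2/6$ in \eqref{twosided} is also best possible, as \eqref{simple} shows when $a_k\to\infty$ and $N=q_{K+1}-1$. We do not determine the best value of $c_0$.

How far the sums rise above their leading terms for a.e.\ $\alpha$ is described in \cite[Theorem 2]{BO}. Our formulas give the behavior in the other direction.

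\begin{thm}\label{aethm}
Let $c>0$. For a.e.\ $\alpha$,
\[ \liminf_{N\to\infty}\frac{R(N)-2N\log N}{N\log\log N}=-1\qquad\textrm{and}\qquad\liminf_{N\to\infty}\frac{S(N)-(\log N)^2}{\log N\log\log N}=2. \]
The first relation also holds for $R_c(N)$.
\end{thm}

The formulas themselves are Theorems \ref{firstthm} and \ref{secondthm} in Section \ref{mainsec}. Both are proved by passing from $\alpha$ to a convergent. The two residue classes that need care in this step were already singled out in \cite{BHV}, and Ostrowski expansions were used to bound such sums by Verschueren \cite{VE}. For the rational sum we adapt the cone decomposition behind Zagier's Kronecker limit formula for real quadratic fields \cite{ZA}, in which the function of Herglotz \cite{HE,RZ} and the dilogarithm appear in the same way. Theorem \ref{secondthm} can be viewed as a version of that formula for nonperiodic continued fractions. Theorem \ref{goldenthm} then follows from a convexity property of these special functions. Shifted sums are treated in Section \ref{relatedsec}.

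\section{Main estimates}\label{mainsec}

Implied constants are absolute unless a subscript indicates otherwise. Standard facts on continued fractions \cite{KH}, such as $q_{k+2}\ge2q_k$, are used freely. We put $\rho_k=p_k/q_k$, $p_{-1}=1$, $q_{-1}=0$, and $H_n=\sum_{j=1}^n1/j$ with $H_0=0$. Let $f(x)=1/\|x\|$ for $x\notin\mathbb{Z}$ and $f(x)=0$ for $x\in\mathbb{Z}$, and let
\[ \sigma(q)=\frac1q\sum_{j=1}^qf(j/q)=H_{\lfloor q/2\rfloor}+H_{\lfloor(q-1)/2\rfloor},\qquad\varepsilon(q)=\sigma(q)-2\log\frac q2-2\gamma\ll\frac1q. \]

The Ostrowski expansion $N=\sum_{k=0}^Kb_kq_k$ of an integer $0\le N<q_{K+1}$ is defined by
\begin{equation}\label{digits}
N_K=N,\qquad b_k=\lfloor N_k/q_k\rfloor,\qquad N_{k-1}=N_k-b_kq_k.
\end{equation}
Its digits satisfy $0\le b_k\le a_{k+1}$. Set
\[ E_k=E_k(N)=(q_{k+1}-2b_kq_k)H_{b_k}+q_{k+1}\big(H_{a_{k+1}}-H_{a_{k+1}-b_k}\big), \]
and note that $E_k\ll q_{k+1}\log(2a_{k+1})$. With $K$ fixed, \eqref{digits} also defines $E_k(N)$ for $k<K$ and all integers $N\ge0$.

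\subsection{General irrationals: the first sum}

\begin{thm}\label{firstthm}
For every irrational $\alpha$, every $K\ge0$ and $q_K\le N<q_{K+1}$,
\[ R(N)=2N\log N+\sum_{k=0}^KE_k+O(N). \]
Further, $R_c(N)=R(N)-q_{K+1}H_m+O_c(N)$, where $m=\min\{b_K,\lfloor cq_{K+1}/N\rfloor\}$.
\end{thm}

We first compute the effect of moving to a convergent.

\begin{lem}\label{steplem}
Let $k\ge0$, $\theta\in\{\alpha,\rho_{k+1}\}$ and $0\le N<q_{k+1}$. With $a=a_{k+1}$ and $b=\lfloor N/q_k\rfloor$,
\begin{align}
\sum_{n=1}^N\big(f(n\theta)-f(n\rho_k)\big)&=q_{k+1}(H_b+H_a-H_{a-b})+O(N+q_k),\label{step1}\\
\sum_{n=1}^N\frac{f(n\theta)-f(n\rho_k)}{n}&=a\sum_{j=1}^b\frac1{j^2}+H_a-H_{a-b}+O(1).\label{step2}
\end{align}
\end{lem}

\begin{proof}
Write $q=q_k$ and $\delta=|q\theta-p_k|=1/(q_{k+1}+\vartheta q)$, where $0\le\vartheta<1$. For $1\le n\le N$ let $u=n\delta\in(0,1)$. Modulo $1$ we have $n\rho_k\equiv(-1)^k\ell/q$ and $n\theta\equiv(-1)^k(\ell+u)/q$ with an integer $0\le\ell<q$. Here $\ell=0$ exactly when $q\mid n$, and $\ell=q-1$ exactly when $q\mid n-q_{k+1}$. We claim that
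\begin{equation}\label{pointwise}
f(n\theta)-f(n\rho_k)=\one_{\{\ell=0\}}\frac qu+\one_{\{\ell=q-1\}}\frac{qu}{1-u}+O\Big(\frac uq\big(1+f(n\rho_k)^2\big)\Big).
\end{equation}
For $q=1$ this says $f(u)=1/u+u/(1-u)+O(u)$, which is clear. For $q\ge2$ and $\ell\in\{0,q-1\}$ it holds with no error. For all other $\ell$ it follows from $\|n\theta\|\ge\|n\rho_k\|/2$.

The sum of $1+f(n\rho_k)^2$ over a period is $O(q^2)$, and $(b+1)q\delta\le2$. Hence the error in \eqref{pointwise} contributes $O(1)$ to \eqref{step2} and $O(N)$ to \eqref{step1}. The first term of \eqref{pointwise} contributes
\[ \frac{H_b}{\delta}=q_{k+1}H_b+O(N)\qquad\textrm{and}\qquad\frac1{q\delta}\sum_{j=1}^b\frac1{j^2}=a\sum_{j=1}^b\frac1{j^2}+O(1) \]
to \eqref{step1} and \eqref{step2}, respectively. In the second term, $n=q_{k+1}-iq$ with $i\ge1$, and
\begin{equation}\label{badclass}
1-u=q\delta(i+\vartheta),\qquad\frac{qu}{1-u}=\frac{n}{i+\vartheta}=\frac ni+O\Big(\frac n{i^2}\Big).
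\end{equation}
The index runs over $a-b<i\le a$, except that $i=a-b$ may occur and $i=a$ is absent when $k=0$. These exceptions cost $O(N)$ in \eqref{step1} and $O(1)$ in \eqref{step2}. Since $n/i=q_{k+1}/i-q$, the second term contributes $q_{k+1}(H_a-H_{a-b})+O(N)$ and $H_a-H_{a-b}+O(1)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{firstthm}]
For the moment let $N\ge0$ be arbitrary. By periodicity and \eqref{step1}, for $1\le k\le K$,
\[ \sum_{n=1}^{N_k}f(n\rho_k)=b_kq_k\sigma(q_k)+E_{k-1}+2b_{k-1}q_{k-1}H_{b_{k-1}}+\sum_{n=1}^{N_{k-1}}f(n\rho_{k-1})+O(q_k). \]
As $f(n\rho_0)=0=\sigma(q_0)$, iteration gives
\[ \sum_{n=1}^Nf(n\rho_K)=b_Kq_K\sigma(q_K)+\sum_{k=0}^{K-1}\Big(E_k+b_kq_k\big(\sigma(q_k)+2H_{b_k}\big)\Big)+O(q_K). \]
If $k<K$ and $b_k\ge1$, then
\[ b_kq_k\big|\sigma(q_k)+2H_{b_k}-\sigma(q_K)\big|\ll b_kq_k\log\frac{2q_K}{b_kq_k}\ll(q_{k+1}q_K)^{1/2}. \]
These errors add up to $O(q_K)$, so
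\begin{equation}\label{periodic}
\sum_{n=1}^Nf(n\rho_K)=\sigma(q_K)N+\sum_{k=0}^{K-1}E_k(N)+O(q_K)\qquad\textrm{for all }N\ge0.
\end{equation}
Now let $q_K\le N<q_{K+1}$. By \eqref{step1}, replacing $\rho_K$ with $\alpha$ adds $E_K+2b_Kq_KH_{b_K}+O(N)$. The first claim follows, since $\sigma(q_K)N+2b_Kq_KH_{b_K}=2N\log N+O(N)$.

It remains to sum the terms with $\|n\alpha\|<c/N$. If $N\ge q_{K+1}/2$, then the points $n\alpha$, $0\le n\le N$, are $1/(4N)$-separated modulo $1$. In this case both $R(N)-R_c(N)$ and $q_{K+1}H_m$ are $O_c(N)$.

Suppose that $N<q_{K+1}/2$, and let $\delta=|q_K\alpha-p_K|$. For $q_K\nmid n$ we have $\|n\alpha\|\ge\|n\rho_K\|/2$. Hence only $O_c(1)$ such $n$ occur, each contributing at most $2q_K$. For $j\le b_K$ we have $\|jq_K\alpha\|=j\delta$. As $q_{K+1}<1/\delta<q_{K+1}+q_K$, the condition $j\delta<c/N$ holds for all $j\le m$ and for $O_c(1)$ further values of $j$, each contributing at most $2N/c$. The values $j\le m$ give $H_m/\delta=q_{K+1}H_m+O(N)$.
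\end{proof}

\subsection{General irrationals: the second sum}

Let $\psi=\Gamma'/\Gamma$ and $\Li(x)=\sum_{n\ge1}x^n/n^2$. For $x>0$ define
\begin{align*}
r(x)&=\log x-\frac1{2x}-\psi(x),&P(x)&=\sum_{n=1}^\infty\frac{r(nx)}n,\\
G(x)&=P(1/x)-P(x),&D(x)&=\Li\Big(\frac x{1+x}\Big)-\Li\Big(\frac1{1+x}\Big).
\end{align*}
The Herglotz function of \cite{RZ,ZA} is $-P(x)-\pi^2/(12x)$. From $1/x<\psi'(x)<1/x+1/x^2$ we get $|r'(x)|\le1/(2x^2)$ and $|r(x)|\le1/(2x)$. Thus $P(x)\ll1/x$, the function $x\mapsto P(1/x)$ is Lipschitz on $(0,\infty)$, and $G$ is Lipschitz on $[1,\infty)$. The function $D$ is bounded, and with $w=1/(1+e^t)$,
\begin{equation}\label{Dder}
\frac{\mathrm{d}}{\mathrm{d}t}D(e^t)=-w\log w-(1-w)\log(1-w)\ll1,\qquad\frac{\mathrm{d}^2}{\mathrm{d}t^2}D(e^t)=-\frac{t}{4\cosh^2(t/2)}.
\end{equation}

For $k\ge1$ let $\alpha_k=[a_k;a_{k+1},\ldots]$ and $\alpha_k^*=[a_k;a_{k-1},\ldots,a_1]=q_k/q_{k-1}$. Put
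\[ h_k=G(\alpha_k)+G(\alpha_k^*)+D(\alpha_k^*\alpha_{k+1}),\qquad J(u)=\int_u^\infty\frac{1-2\{v\}}{v^2}\dd v, \]
where $\{v\}$ is the fractional part of $v$.

\begin{thm}\label{secondthm}
Let $\alpha$ be irrational, $K\ge0$ and $q_K\le N<q_{K+1}$. With $a=a_{K+1}$ and $b=b_K$,
\[ S(N)=(\log N)^2+(4\gamma-2\log2)\log N+\sum_{k=1}^Kh_k+a\sum_{j=1}^b\frac1{j^2}-H_b^2+B+O(1), \]
where
\[ B=H_a-H_{a-b}+\varepsilon(q_K)\log b+\sum_{k=1}^K\Big(\frac{E_{k-1}}N+\big(\varepsilon(q_{k-1})-J(N/q_k)\big)\log a_k\Big). \]
\end{thm}

The quantity $B$ is a boundary term. Its $k$th summand is $\ll(1/q_{k-1}+q_k/N)\log(2a_k)$, and $H_a-H_{a-b}\le H_b$. Hence, reading an empty maximum as $0$,
\begin{equation}\label{Bbound}
B\ll1+\log b+\max_{1\le k\le K}\log a_k.
\end{equation}
The main step of the proof is a limit formula at rational points.

\begin{lem}\label{limitlem}
Let $\rho=\rho_K$ and $q=q_K$. The limit
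\[ V_K=\lim_{X\to\infty}\bigg(\sum_{1\le n\le X}\frac{f(n\rho)}n-\sigma(q)\log\frac Xq\bigg), \]
which exists by periodicity, satisfies
\[ V_K=(\log q)^2+(4\gamma-2\log2)\log q+\sum_{k=1}^K\big(h_k+\varepsilon(q_{k-1})\log a_k\big)+O(1). \]
\end{lem}

\begin{proof}
The case $q=1$ is trivial, so let $q\ge2$. Consider the lattice $\Lambda=\{(n,n\rho-m):n,m\in\mathbb{Z}\}$. Let $T$ be an integer that is large in terms of $\rho$, and put $L=\log T$. We compute in two ways
\[ Z=\sum_{(x,y)\in\Lambda\cap\mathcal{B}}\frac1{x|y|},\qquad\mathcal{B}=\{(x,y):0<x\le qT,\ 0<|y|\le T\}. \]

\emph{Summation over columns.} Let $\omega$ be the $1$-periodic function with $\omega(u)=\psi(1+u)+\psi(1-u)$ for $|u|\le1/2$. It is Lipschitz, and
\[ \sum_{\substack{m\in\mathbb{Z}\\0<|u-m|\le T}}\frac1{|u-m|}=2L+f(u)-\omega(u)+O(1/T). \]
Averaging over $u=j/q_k$, $1\le j\le q_k$, and letting $T\to\infty$ shows that the mean of $\omega(j/q_k)$ is
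\[ \omega_k=\sigma(q_k)-2\log q_k-2\gamma=\varepsilon(q_k)-2\log2. \]

For $j\le k$, any $q_j$ consecutive terms of the sequence $\omega(n\rho_k)$ add up to $q_j\int_0^1\omega+O(1)$, since $|\rho_k-\rho_j|\le q_j^{-2}$. By periodicity and the Ostrowski expansion, all partial sums of $\omega(n\rho_k)-\omega_k$ are therefore $O(1+s_k)$. For $k<K$ we also have $\omega(n\rho)-\omega(n\rho_k)\ll n/(q_kq_{k+1})$. Summation by parts gives
\[ \sum_{q_k\le n<q_{k+1}}\frac{\omega(n\rho)}n=\omega_k\log\frac{q_{k+1}}{q_k}+O\Big(\frac{1+s_k}{q_k}\Big), \]
and the range $q\le n\le qT$ likewise gives $\omega_KL+O(1)$. As $\sum_ks_k/q_k\ll\sum_ja_j/q_j\ll1$, we obtain
\begin{equation}\label{Z1}
Z=2L^2+4L(\log q+\gamma)+V_K+2\log2\log q-\sum_{k=1}^K\varepsilon(q_{k-1})\log a_k+O(1).
\end{equation}

\emph{Summation over cones.} For $-1\le k\le K$ let $d_k=|q_k\rho-p_k|$ and $v_k=(q_k,(-1)^kd_k)$. Any two consecutive vectors $v_k$ form a basis of $\Lambda$, and $v_{k+1}=v_{k-1}+a_{k+1}v_k$. Note that $v_{-1}=(0,-1)$, $v_K=(q,0)$ and $d_{K-1}=1/q$. For $1\le k\le K$ put $\xi_k=d_{k-2}/d_{k-1}=[a_k;a_{k+1},\ldots,a_K]$.

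For $0\le k<K$ consider the possibly degenerate segment
\[ \Sigma_k=\{v_{k-1}+tv_k:e_k\le t\le e_k'\},\qquad e_k=\one_{\{k=0\}},\quad e_k'=a_{k+1}-\one_{\{k=K-1\}}. \]
Add the vertical half-lines going up from $v_0$ and down from $v_{-1}+v_0$, and the horizontal half-lines going right from $v_{K-1}$ and from $v_K-v_{K-1}$. These pieces form two polygonal lines, one in each of the open quadrants $x>0$, $\pm y>0$, along which $x$ is nondecreasing and $|y|$ is nonincreasing. The cones over the pieces therefore tile the two quadrants. Lattice points on a common boundary ray are given weight $1/2$ in each cone.

Let $\Omega$ be the union of the dilates of the two polygonal lines by all factors $\ge1$. In each cone we compare the contribution to $Z$ with the integral of $1/(x|y|)$ over the part of $\Omega\cap\mathcal{B}$ in that cone. We use the identity
\begin{equation}\label{trapezoid}
\sum_{j=0}^m\frac1{z+j}-\frac1{2z}-\frac1{2(z+m)}=\log\frac{z+m}z+r(z)-r(z+m)\qquad(z>0).
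\end{equation}

The lattice points in the cone over $\Sigma_k$ are $(x,y)=iv_{k-1}+jv_k$ with $i\ge1$ and $ie_k\le j\le ie_k'$. Write $\eta=q_{k-1}/q_k$ and $\xi=\xi_{k+1}$. Since $q_kd_k(\xi+\eta)=1$,
\[ \frac1{x|y|}=\frac1i\Big(\frac1{i\eta+j}+\frac1{i\xi-j}\Big). \]
The integral of this over $ie_k\le j\le ie_k'$ is $\lambda_k/i$, where $\lambda_k$ is the increase of $\log(x/|y|)$ along $\Sigma_k$. Fix $\epsilon_0>0$, independent of $T$, such that the part $i\le\epsilon_0T$ of the cone lies in $\mathcal{B}$. On this part we sum over $j$ by \eqref{trapezoid}. By homogeneity, the sum over the remaining part is a Riemann sum of mesh $1/T$ for a continuous function on a fixed polygon, so it differs from the integral by $o(1)$. In this cone, the sum minus the integral is thus
\begin{equation}\label{cone1}
\gamma\lambda_k+P(\eta+e_k)-P(\eta+e_k')+P(\xi-e_k')-P(\xi-e_k)+o(1).
\end{equation}

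In the cones over the half-lines, the lattice points are $(i,\pm(iw+j))$ or $(q(iw+j),\pm i/q)$ with $i\ge1$, $j\ge0$. The four values of $w$ are
\[ 1/\xi_1,\qquad1-1/\xi_1,\qquad1/\alpha_K^*,\qquad1-1/\alpha_K^*. \]
In all four cases $x|y|=i(iw+j)$. As $w\ge1/q$, membership in $\mathcal{B}$ means $iw+j\le T$. By \eqref{trapezoid}, a given $i\le T/w$ contributes $i^{-1}\big(\log(T/(iw))+r(iw)+O(1/T)\big)$. Here the sum minus the integral is
\begin{equation}\label{cone2}
\gamma\log(T/w)+P(w)+O(1).
\end{equation}

We now add \eqref{cone1} and \eqref{cone2} over all cones. In each quadrant the coefficients of $\gamma$ add up to the increase of $\log(x/|y|)$ from $(1,\pm T)$ to $(qT,\pm1/q)$, which is $2\log(qT)$. By the recursions for $\xi_k$ and $\alpha_k^*$, the values of $P$ add up to
\[ \sum_{k=1}^K\big(G(\xi_k)+G(\alpha_k^*)\big)+U(\xi_1)+U(\alpha_K^*),\qquad U(z)=P(1)+P(z)+P(1-1/z)-P(z-1). \]
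The reciprocals of $1-1/z$ and $z-1$ differ by $1$. Since $x\mapsto P(1/x)$ is Lipschitz, $U$ is bounded on $(1,\infty)$.

It remains to integrate over $\Omega\cap\mathcal{B}$. Each quadrant gives $\int_1^{qT}(L-\log Y(x))\dd x/x$, where $|y|=Y(x)$ describes the polygonal line. We have $Y(x)=(1-d_kx)/q_k$ on $\Sigma_k$, and $Y(x)=1/q$ on the horizontal half-lines. In the integral of $-\log Y(x)/x$, extend $\Sigma_0$ back to $x=0$, and extend $\Sigma_{K-1}$ to $x=q$ in place of the adjoining part of the half-line. This adds $\Li(d_0)+\Li(q_{K-1}/q)=O(1)$. Up to $O(1)$, the integral over $\Omega\cap\mathcal{B}$ therefore equals
\begin{multline*}
2L\log(qT)+\log q\Big(L+\log\frac{qT}{q_{K-1}}\Big)+\sum_{k=1}^{K-1}\log q_k\log\frac{q_{k+1}}{q_{k-1}}\\
+\sum_{k=0}^{K-1}\big(\Li(q_{k+1}d_k)-\Li(q_{k-1}d_k)\big).
\end{multline*}
The first sum telescopes to $\log q\log q_{K-1}$. Since $q_kd_{k-1}+q_{k-1}d_k=1$, the second sum is $\sum_{k=1}^{K-1}D(\alpha_k^*\xi_{k+1})+\Li(1)$. Finally $|\xi_k-\alpha_k|\ll2^{k-K}$, so by the Lipschitz property of $G$ and \eqref{Dder} we may replace every $\xi_k$ by $\alpha_k$ at a total cost of $O(1)$. Altogether,
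\[ Z=2L^2+4L(\log q+\gamma)+(\log q)^2+4\gamma\log q+\sum_{k=1}^Kh_k+O(1). \]
Comparison with \eqref{Z1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secondthm}]
Keep the notation $\rho$, $q$, $d_k$, and let $\Delta(t)=\sum_{1\le n\le t}f(n\rho)-\sigma(q)t$. Summation by parts gives
\begin{equation}\label{tail}
\sum_{n=1}^N\frac{f(n\rho)}n=V_K+\sigma(q)\log\frac Nq+\frac{\Delta(N)}N-\int_N^\infty\frac{\Delta(t)}{t^2}\dd t.
\end{equation}
By \eqref{periodic}, $\Delta(t)=\sum_{k<K}E_k(\lfloor t\rfloor)+O(q)$. As $N\ge q$, this error contributes $O(1)$ to \eqref{tail}. We show that for $k<K$,
\begin{equation}\label{Eintegral}
\int_N^\infty\frac{E_k(\lfloor t\rfloor)}{t^2}\dd t=J(N/q_{k+1})\log a_{k+1}+O(q_{k+1}/N).
\end{equation}

Write $a'=a_{k+1}$, let $b_j'$ be the digits \eqref{digits} of $\lfloor t\rfloor$, and put $b'=b_k'$. By definition,
\[ \frac{E_k(\lfloor t\rfloor)}{q_{k+1}}=\Big(1-\frac{2b'}{a'}\Big)\log a'+O\Big(\log\frac{2a'}{1+\min\{b',a'-b'\}}\Big). \]
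We have $q_jd_k\equiv\pm q_kd_j\pmod1$, as well as $\sum_{j>k}b_j'd_j\le2d_k$ and $\sum_{j<k}b_j'q_j<q_k$. Together with $a'\le1/(q_kd_k)\le a'+2$, these give
\[ td_k\equiv b'/a'+O(1/a')\pmod1. \]
Thus $\|td_k\|\ll(1+\min\{b',a'-b'\})/a'$, and $\{td_k\}=b'/a'+O(1/a')$ unless $\|td_k\|\ll1/a'$. In either case, for $td_k\notin\mathbb{Z}$,
\[ \frac{E_k(\lfloor t\rfloor)}{q_{k+1}}=(1-2\{td_k\})\log a'+O\Big(\log\frac1{\|td_k\|}\Big). \]
Since $Nd_k\ge1$, the integral in \eqref{Eintegral} equals $q_{k+1}d_kJ(Nd_k)\log a'+O(q_{k+1}/N)$. Now $q_{k+1}d_k=1+O(1/a')$ lies in $[1/2,1]$, while $|J(u)|\le1/u$ and $|J'(u)|\le1/u^2$ almost everywhere. This proves \eqref{Eintegral}. Its error terms add up to $O(1)$.

We insert Lemma \ref{limitlem} and \eqref{Eintegral} into \eqref{tail}, and pass from $\rho$ to $\alpha$ by \eqref{step2}. The theorem follows, because $H_b=\log(N/q)+\gamma+O(1/b)$ implies
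\begin{multline*}
(\log q)^2+(4\gamma-2\log2)\log q+\sigma(q)\log\frac Nq\\
=(\log N)^2+(4\gamma-2\log2)\log N-H_b^2+\varepsilon(q)\log b+O(1).
\end{multline*}
\end{proof}

\subsection{The golden ratio}

\begin{lem}\label{convexlem}
We have $G(x)=\frac{\pi^2}{12}x-\frac12(\log x)^2+O(1)$ for $x\ge1$. The function $g(t)=G(e^t)$ satisfies $t<g''(t)<\zeta(2)\sinh t$ for $t>0$.
\end{lem}

\begin{proof}
Binet's formula states that
\[ r(x)=\int_0^\infty\frac{\mathrm{d}\nu(v)}{v^2+x^2},\qquad\mathrm{d}\nu(v)=\frac{2v\dd v}{e^{2\pi v}-1}. \]
Together with the functional equation of $\zeta$, it gives the classical Mellin transform $\int_0^\infty r(x)x^{s-1}\dd x=\pi\zeta(1-s)/\sin(\pi s)$ for $1<\operatorname{Re}s<2$. Hence
\[ P(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=3/2}M(s)x^{-s}\dd s,\qquad M(s)=\frac{\pi\zeta(1-s)\zeta(1+s)}{\sin(\pi s)}. \]
The function $M$ is odd and decays exponentially in vertical strips. It has a simple pole at $1$ with residue $\zeta(2)/2$, and $M(s)=-s^{-3}+O(1/|s|)$ near $0$. Moving the line of integration for $P(1/x)$ to $\operatorname{Re}s=-1/2$ proves the first claim.

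Let $p(t)=-\frac{\mathrm{d}^3}{\mathrm{d}t^3}P(e^t)$. As $s^3M(s)$ is regular at $0$, we can move the line for $p$ to $\operatorname{Re}s=0$, and get
\begin{equation}\label{fourier}
2p(t)=\zeta(2)e^{-t}-I(t),\qquad I(t)=\int_{-\infty}^\infty\frac{v^3|\zeta(1+iv)|^2}{\sinh(\pi v)}\cos(tv)\dd v.
\end{equation}
Thus $g'''(t)=p(t)+p(-t)=\zeta(2)\cosh t-I(t)$. The weight in $I$ is positive, so $I(t)\le I(0)$.

On the other hand, $p(t)=\sum_{n\ge1}r_3(ne^t)/n$, where
\[ r_3(x)=-\Big(x\frac{\mathrm{d}}{\mathrm{d}x}\Big)^3r(x)=\frac8{x^2}\int_0^\infty\frac{1-4w+w^2}{(1+w)^4}\dd\nu(v),\qquad w=\frac{v^2}{x^2}. \]
The integrand lies between $1-8w$ and $1$. Since $\int\mathrm{d}\nu=1/12$ and $\int v^2\dd\nu=1/120$,
\[ \frac2{3x^2}-\frac8{15x^4}\le r_3(x)\le\frac2{3x^2}. \]
The upper bound gives $2p(t)\le\frac43\zeta(3)e^{-2t}<\zeta(2)e^{-t}$ for $t\ge0$. The lower bound gives $r_3(2)/2\ge1/15$, $r_3(3)/3>1/50$, and $r_3(n)>0$ for all $n\ge1$. From the definition of $r$,
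\[ r_3(1)=-\tfrac12+\zeta(2)-6\zeta(3)+6\zeta(4)>0.42. \]
Therefore $p(0)>0.42+1/15+1/50>1/2$. By \eqref{fourier}, $0<I(t)\le I(0)<\zeta(2)-1$ for $t\ge0$, and so $1<g'''(t)<\zeta(2)\cosh t$. As $g$ is odd, $g''(0)=0$, and the second claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{goldenthm}]
Put
\[ W(t)=2g(t)+D(e^{2t}),\qquad\tilde g(t)=g(t)-\zeta(2)\sinh t,\qquad\tilde W(t)=2\tilde g(t)+D(e^{2t}). \]
By \eqref{Dder}, the second derivative of $D(e^{2t})$ is $-2t/\cosh^2t$. Lemma \ref{convexlem} thus shows that on $[0,\infty)$ the functions $g$ and $W$ are strictly convex, while $\tilde g$ and $\tilde W$ are strictly concave. All four vanish at $0$. Let $\tau=\log\varphi$ and $\mu=W(\tau)/\tau$. As $2\sinh\tau=1$, we have $\tilde W(\tau)=\mu\tau-\zeta(2)$, and consequently
\begin{equation}\label{slopes}
\tilde W'(\tau)<\mu<W'(\tau).
\end{equation}
We first prove the theorem with $\kappa_0=4\gamma-2\log2+\mu$ in place of $\kappa$. Set
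\[ X=\sum_{k=1}^K(h_k-\mu\log\alpha_k^*),\qquad A=\sum_{k=1}^K(a_k-1),\qquad Q=\sum_{k=1}^K(\log a_k)^2, \]
and let $m$ be the number of $1\le k\le K$ with $a_k\ge2$. Since $\prod_{k=1}^K\alpha_k^*=q_K$, Theorem \ref{secondthm} and \eqref{Bbound} give
\begin{equation}\label{reduction}
S(N)-(\log N)^2-\kappa_0\log N=X+a\sum_{j=1}^b\frac1{j^2}-H_b^2+O\Big(1+\log b+\max_{1\le k\le K}\log a_k\Big).
\end{equation}

\emph{A termwise estimate.} If $a_k\ge2$, then by Lemma \ref{convexlem} the $k$th term of $X$ is $\zeta(2)(a_k-1)-(\log a_k)^2+O(\log a_k)$. If $a_k=1$, the term is bounded, and it would vanish if $\alpha_k$, $\alpha_k^*$ and $\alpha_{k+1}$ were all equal to $\varphi$. It is therefore $O(2^{-d})$, where $d$ is the distance from $k$ to the nearest $j$ with $j\notin[1,K]$ or $a_j\ge2$. Such terms add up to $O(1+m)$. Hence
\begin{equation}\label{termwise}
X=\zeta(2)A-Q+O\bigg(1+\sum_{k=1}^K\log a_k\bigg).
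\end{equation}
Together with \eqref{reduction}, this proves \eqref{simple}. It also gives an absolute $C_1>0$ with
\begin{equation}\label{crude}
A-C_1m-O(1)\le X\le\zeta(2)A-Q/2+C_1m+O(1).
\end{equation}

\emph{The convexity estimate.} Suppose that $K\ge1$. Define $2t_k=\log(\alpha_k^*\alpha_{k+1})$ for $1\le k<K$, and $2t_K=\log(\alpha_K^*\alpha_1)$. Since $\prod_{k=1}^K\alpha_k=|q_{K-1}\alpha-p_{K-1}|^{-1}$, we have $\sum_kt_k=\log q_K+O(1)$. The recursions for $\alpha_k$ and $\alpha_k^*$ give
\[ \sum_{k=1}^K\big(\sinh\log\alpha_k+\sinh\log\alpha_k^*\big)=\frac12\sum_{k=1}^K\Big(\alpha_k-\frac1{\alpha_k}+\alpha_k^*-\frac1{\alpha_k^*}\Big)=s_K+O(1). \]
Pair the $2K$ values of $G$ in $\sum_kh_k$ as in the definition of $t_k$. As $g$ is convex, $\tilde g$ is concave and $D$ is bounded,
\[ \sum_{k=1}^KW(t_k)-O(1)\le\sum_{k=1}^Kh_k\le\zeta(2)s_K+\sum_{k=1}^K\tilde W(t_k)+O(1). \]
Replacing $W$ and $\tilde W$ by their tangent lines at $\tau$, and writing $\Theta=\log q_K-K\tau$, we obtain
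\[ (W'(\tau)-\mu)\Theta-O(1)\le X\le\zeta(2)A-(\mu-\tilde W'(\tau))\Theta+O(1). \]

As a function of a single partial quotient $a_k$, the denominator $q_K$ is proportional to $a_k+w$ with some $0\le w\le2$. Raising $a_k$ from $1$ thus multiplies $q_K$ by at least $4/3$. Starting from the Fibonacci case, we get $q_K\ge(4/3)^m\varphi^{K-1}$, that is, $\Theta\ge m\log(4/3)-\tau$. By \eqref{slopes} there is an absolute $c_1>0$ with
\begin{equation}\label{fine}
c_1m-O(1)\le X\le\zeta(2)A-c_1m+O(1).
\end{equation}
This trivially holds for $K=0$ as well.

Adding $c_1$ times \eqref{crude} to $C_1$ times \eqref{fine} eliminates $m$. With an absolute $c_2>0$, we get
\[ c_2A-O(1)\le X\le\zeta(2)A-c_2Q+O(1). \]
Insert this into \eqref{reduction}. In the upper bound, $-c_2Q-H_b^2$ absorbs the error term up to $O(1)$. In the lower bound, half of $c_2A+a$ absorbs both $H_b^2$ and the error term up to $O(1)$. This proves \eqref{twosided}.

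\emph{The value of $\kappa_0$.} Let $\alpha=\varphi$, so that $S(N)=(\log N)^2+\kappa_0\log N+O(1)$. The conjugate of $\lambda=j-n\varphi\in\mathbb{Z}[\varphi]$ is $\lambda'=\lambda+n\sqrt5$. If $0<|\lambda|\le1/2$ and $\lambda'>0$, then $n\ge1$ and $\sqrt5/|\lambda\lambda'|=1/(n\|n\varphi\|)+O(n^{-2})$. For $0\le u\le1$ let
\[ F(u)=\sum_{\substack{0<|\lambda|\le\varphi^{-u}/2\\0<\lambda'\le\sqrt5N\varphi^u}}\frac{\sqrt5}{|\lambda\lambda'|}. \]
Up to $O(1)$, this is $S(\lfloor N\varphi^u\rfloor)$ with the terms $\|n\varphi\|>\varphi^{-u}/2$ removed. The first $n$ multiples of $\varphi$ have discrepancy $O(\log(2n)/n)$. By Koksma's inequality \cite{KN} and summation by parts, the removed terms add up to $2u\tau\log N+O(1)$. Hence, uniformly in $u$,
\[ F(u)=(\log N)^2+\kappa_0\log N+O(1). \]

The ring $\mathbb{Z}[\varphi]$ is a principal ideal domain with units $\pm\varphi^j$. Grouping the $\lambda$ by the ideal $\mathfrak{a}$ they generate gives
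\[ \int_0^1F(u)\dd u=\frac{\sqrt5}\tau\sum_{\mathrm{N}\mathfrak{a}\le z}\frac{\log(z/\mathrm{N}\mathfrak{a})}{\mathrm{N}\mathfrak{a}},\qquad z=\frac{\sqrt5}2N. \]
We have $L(1,\chi)=2\tau/\sqrt5$, and the standard estimate
\[ \sum_{\mathrm{N}\mathfrak{a}\le x}\frac1{\mathrm{N}\mathfrak{a}}=L(1,\chi)(\log x+\gamma)+L'(1,\chi)+O(x^{-1/2}). \]
Integrating the latter against $\mathrm{d}x/x$ over $[1,z]$ yields
\[ \int_0^1F(u)\dd u=(\log z)^2+2\Big(\gamma+\frac{L'(1,\chi)}{L(1,\chi)}\Big)\log z+O(1)=(\log N)^2+\kappa\log N+O(1). \]
Therefore $\kappa_0=\kappa$.
\end{proof}

\subsection{Corollaries}

In \cite{BO}, the relation $S(N)\sim(\log N)^2$ is proved under the condition $s_K=o(K^2)$, and the estimates in (ii) and (iii) below for badly approximable $\alpha$. We can now give exact criteria. In the following statement, implied constants may depend on $\alpha$.

\begin{cor}
Let $\alpha$ be irrational, and let $N\to\infty$.
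\begin{enumerate}
\item[(i)] $S(N)\sim(\log N)^2$ if and only if $s_{K+1}=o((\log q_K)^2)$.
\item[(ii)] $S(N)=(\log N)^2+O(\log N)$ if and only if $s_K=O(K)$.
\item[(iii)] $R(N)=2N\log N+O(N)$ if and only if $a_k=O(1)$.
\item[(iv)] $S(N)-(\log N)^2-\kappa\log N$ is bounded if $a_k=1$ for all large $k$, and tends to $+\infty$ otherwise.
\item[(v)] If $\alpha$ is quadratic, then $S(N)=(\log N)^2+\kappa(\alpha)\log N+O(1)$ with a constant $\kappa(\alpha)\ge\kappa$. Equality holds if and only if $a_k=1$ for all large $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Claims (i) and (iv) and the sufficiency in (ii) follow from \eqref{twosided} and $K\ll1+\log q_K$. For the necessity in (ii), take $N=q_K$ in \eqref{twosided}. This gives $s_K\ll\log q_K\le K\log(1+s_K/K)$, so $s_K/K$ is bounded.

The sufficiency in (iii) follows from Theorem \ref{firstthm}. For the necessity, take $N=q_K$ in the same theorem, which gives $R(N)-2N\log N=q_{K+1}+O(q_K)$.

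For quadratic $\alpha$, the sequences $h_k$ and $\log\alpha_k^*$ are periodic up to exponentially small errors. Hence $\sum_{k\le K}h_k$ is a constant multiple of $\log q_K$ up to $O(1)$. Claim (v) now follows from Theorem \ref{secondthm}, \eqref{Bbound} and \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aethm}]
We use the following standard properties of a.e.\ $\alpha$, see \cite{IK}. By the Khinchin--L\'evy theorem, $\log q_K\sim\pi^2K/(12\log2)$. By the Borel--Bernstein theorem, $\max_{1\le k\le K+1}a_k\le K^{1+o(1)}$, and $a_{K+1}\ge K$ infinitely often. By the ergodic theorem, $\sum_{k\le K}(\log a_k)^2=O_\alpha(K)$. Finally,
\[ \liminf_{K\to\infty}\frac{s_K}{K\log K}=\frac1{\log2}. \]
Indeed, the ratio converges to $1/\log2$ in measure by a theorem of Khinchin, and does so a.e.\ once the largest partial quotient is removed from $s_K$ \cite{DV}.

By \eqref{simple}, $S(N)-(\log N)^2$ lies between $\zeta(2)s_K-O_\alpha(K)$ and $\zeta(2)s_{K+1}+O_\alpha(K)$. As $\zeta(2)K/\log2\sim2\log N$, the claim on $S(N)$ follows.

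Since $q_{k+1}\ge b_kq_k$, we have $E_k\ge-b_kq_kH_{b_k}$. With $m$ as in Theorem \ref{firstthm}, we similarly have $E_K-q_{K+1}H_m\ge-b_Kq_K(H_{b_K}+H_m)$, where $b_Km\le2ca_{K+1}$. Hence for every irrational $\alpha$,
\[ R(N)\ge R_c(N)\ge2N\log N-N\max_{1\le k\le K+1}\log a_k-O_c(N). \]
For a.e.\ $\alpha$, the lower limits for $R$ and $R_c$ are thus at least $-1$.

For the reverse inequality, fix $1/2<\theta<1$. Let $K\to\infty$ through indices with $a_{K+1}\ge K$, and take $N=\lfloor\theta a_{K+1}\rfloor q_K$. Then $E_k=0$ for $k<K$, and
\[ E_K/N\sim(1/\theta-2)\log a_{K+1}\sim(1/\theta-2)\log\log N. \]
Applying Theorem \ref{firstthm} and letting $\theta\to1$ completes the proof.
\end{proof}

\section{Related Diophantine sums}\label{relatedsec}

Shifted sums reduce to Theorem \ref{firstthm} with the same precision, apart from the terms in a single residue class. We cut the orbit at its closest approach to the origin, a device familiar from the study of Birkhoff sums, see e.g.\ \cite{MMY}. The second claim below was proved in \cite[Theorem 6]{BO} with the error $O_\alpha(N\log\log N)$.

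\begin{thm}\label{shiftthm}
Let $\alpha$ be irrational, $\beta\in\mathbb{R}$ and $q_K\le N<q_{K+1}$, and let $n_0$ minimize $\|n\alpha+\beta\|$ over $1\le n\le N$. With $R(0)=0$,
\begin{multline*}
\sum_{\substack{1\le n\le N\\n\ne n_0}}\frac1{\|n\alpha+\beta\|}=R(n_0-1)+R(N-n_0)\\
+\sum_{\substack{1\le n\le N,\ n\ne n_0\\q_K\mid n-n_0}}\Big(\frac1{\|n\alpha+\beta\|}-\frac1{\|(n-n_0)\alpha\|}\Big)+O(N).
\end{multline*}
If $\alpha$ is badly approximable, the left-hand side is $2N\log N+O_\alpha(N)$, uniformly in $\beta$.
\end{thm}

\begin{proof}
Write $q=q_K$, $a=a_{K+1}$, $b=b_K$, $\delta=|q\alpha-p_K|$ and $\eta=\|n_0\alpha+\beta\|$. By minimality, $\|(n-n_0)\alpha\|\le2\|n\alpha+\beta\|$. Hence for $n\ne n_0$,
\[ \Big|\frac1{\|n\alpha+\beta\|}-\frac1{\|(n-n_0)\alpha\|}\Big|\le\frac{2\eta}{\|(n-n_0)\alpha\|^2}. \]
For the first claim it therefore suffices to show that
\begin{equation}\label{squares}
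\eta\sum_{\substack{1\le n\le N\\q\nmid n}}f(n\alpha)^2\ll N.
\end{equation}
We may assume that $q\ge2$. The first $q_k$ multiples of $\alpha$ come within $2/q_k$ of every point modulo $1$, so $\eta\le2/q$. As $\sum_{n\le N}f(n\rho_K)^2\ll Nq$, the terms with $f(n\alpha)\le2f(n\rho_K)$ contribute $O(N)$ to \eqref{squares}.

By the proof of Lemma \ref{steplem}, other terms occur only if $N>q_{K+1}/2$, and then $n=q_{K+1}-iq$ with $i\ge i_0=\max\{1,a-b\}$. By \eqref{badclass}, the sum of $f(n\alpha)^2$ over these terms is $O(1/(i_0\delta^2))$. Any integer in $[1,q_{K+1}]$ can be moved into $[1,N]$ by subtracting $q$ at most $a-b+1$ times. Hence $\eta\le2/q_{K+1}+(a-b+1)\delta\ll i_0\delta$. These terms thus contribute $O(1/\delta)=O(N)$, which proves \eqref{squares}.

If $\alpha$ is badly approximable, the sum over $q\mid n-n_0$ has $O_\alpha(1)$ terms, each of size $O_\alpha(N)$. Theorem \ref{firstthm} gives $R(M)=2M\log N+O_\alpha(N)$ for all $0\le M\le N$, and the second claim follows.
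\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BHV} V.\ Beresnevich, A.\ Haynes and S.\ Velani: \textit{Sums of reciprocals of fractional parts and multiplicative Diophantine approximation.} Mem.\ Amer.\ Math.\ Soc.\ 263 (2020), no.\ 1276.

\bibitem{BO} B.\ Borda: \textit{Remarks on sums of reciprocals of fractional parts.} arXiv:2305.07394.

\bibitem{BFH} B.\ Borda, L.\ Fr\"uhwirth and M.\ Hauke: \textit{Limit laws for cotangent and Diophantine sums.} arXiv:2308.12085.

\bibitem{DV} H.\ G.\ Diamond and J.\ D.\ Vaaler: \textit{Estimates for partial sums of continued fraction partial quotients.} Pacific J.\ Math.\ 122 (1986), 73--82.

\bibitem{ER} P.\ Erd\H{o}s: \textit{Some remarks on Diophantine approximations.} J.\ Indian Math.\ Soc.\ 12 (1948), 67--74.

\bibitem{HE} G.\ Herglotz: \textit{\"Uber die Kroneckersche Grenzformel f\"ur reelle, quadratische K\"orper I.} Ber.\ Verh.\ S\"achs.\ Akad.\ Wiss.\ Leipzig 75 (1923), 3--14.

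\bibitem{IK} M.\ Iosifescu and C.\ Kraaikamp: \textit{Metrical Theory of Continued Fractions.} Kluwer, 2002.

\bibitem{KH} A.\ Ya.\ Khinchin: \textit{Continued Fractions.} University of Chicago Press, 1964.

\bibitem{KR} A.\ H.\ Kruse: \textit{Estimates of $\sum_{k=1}^Nk^{-s}\langle kx\rangle^{-t}$.} Acta Arith.\ 12 (1967), 229--261.

\bibitem{KN} L.\ Kuipers and H.\ Niederreiter: \textit{Uniform Distribution of Sequences.} Wiley, 1974.

\bibitem{MMY} S.\ Marmi, P.\ Moussa and J.-C.\ Yoccoz: \textit{The cohomological equation for Roth-type interval exchange maps.} J.\ Amer.\ Math.\ Soc.\ 18 (2005), 823--872.

\bibitem{RZ} D.\ Radchenko and D.\ Zagier: \textit{Arithmetic properties of the Herglotz function.} arXiv:2012.15805.

\bibitem{VE} P.\ Verschueren: \textit{Diophantine approximation of anergodic Birkhoff sums over rotations.} arXiv:2304.00635.

\bibitem{ZA} D.\ Zagier: \textit{A Kronecker limit formula for real quadratic fields.} Math.\ Ann.\ 213 (1975), 153--184.

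\end{thebibliography}

\end{document}
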